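\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\la}{{\lambda}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ga}{{\gamma}}
\newcommand{\ve}{{\varepsilon}}

\begin{document}

\centerline{\huge\bf The inverse problem for complexity}

\medskip

\centerline{\huge\bf functions of exponential growth}

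\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
The inverse problem for factor complexity asks which sequences of integers count the factors of an infinite word. We show that for lacunary sequences, those with $\inf f(n+1)/f(n)>1$, the answer depends, up to a constant multiplier, only on the order of magnitude. If $f$ is within a bounded factor of a complexity function, then $Kf$ is exactly a complexity function for every large integer $K$. This holds, with strictly ergodic words, whenever $f(m)\le (Cf(n))^{m/n}$ for $m\ge n$, and the same condition with exponent $\lceil m/n\rceil$ is necessary. For orders of magnitude such as $n^a\be^n$, with $a>0$ and $\be>1$, no multiplier is needed and we obtain a complete description: $f$ is ultimately equal to a complexity function if and only if $\liminf f(n+1)/f(n)>1$. We also answer in the negative a question of Mauduit and Moreira on the word entropy of the minimum of two functions.

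\vskip .3in

\section{Notations}

We write $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$ and $A=\{0,1,\dots,q-1\}$, where $q\ge2$. The length of a finite word $u$ is $|u|$, and $|u|_a$ is the number of occurrences of the word $a$ in $u$. For positive functions on $\N^*$, the notation $f\asymp g$ means that $f/g$ and $g/f$ are bounded. We then say that $f$ and $g$ have the same {\it order of magnitude}.

For an infinite word $w$ on a finite alphabet, $L_n(w)$ is the set of its factors of length $n$, $p_w(n)=|L_n(w)|$, and
$$E(w)=\lim_{n\to\infty}\frac1n\log p_w(n)=\inf_{n\ge1}\frac1n\log p_w(n)$$
is its entropy. The word $w$ is {\it recurrent} if each of its factors occurs infinitely often. It is {\it strictly ergodic} if the closure of its orbit under the shift $T$ is minimal and uniquely ergodic.

\begin{definition}
A positive function $f$ on $\N^*$ is a {\it complexity function} if there is an infinite word $w$, on some finite alphabet, such that $p_w(n)=f(n)$ for all $n\ge1$. It is {\it lacunary} if $\inf_{n\ge1}f(n+1)/f(n)>1$.
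\end{definition}

A language $\sL\subset A^*$ is {\it factorial} if it contains all factors of its elements. We put $\sL_n=\sL\cap A^n$ and $P_\sL(n)=|\sL_n|$, and we let $X(\sL)$ be the subshift of the infinite words whose factors all lie in $\sL$. A word of $\sL$ need not occur in $X(\sL)$.

By a {\it measure} we mean a $T$-invariant Borel probability measure. We write $\nu[a]$ for the measure of the cylinder defined by $a$, and $h(\nu)$ for the entropy of $\nu$. The map $\nu\mapsto h(\nu)$ is upper semicontinuous on the measures of $A^\N$ [Wal82, Theorem 8.2]. The next lemma is the main step in Misiurewicz's proof of the variational principle (see the proof of [Wal82, Theorem 8.6]).

\begin{lemma}\label{Mis}
Let $\sL$ be a factorial language, and let non-empty sets $E_n\subset\sL_n$ be given for infinitely many $n$. There is a measure $\nu$ on $X(\sL)$ with $h(\nu)\ge\limsup\frac1n\log|E_n|$ such that, along a subsequence, the mean of $|u|_a/n$ over $u\in E_n$ tends to $\nu[a]$ for every word $a$.
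\end{lemma}

\section{Presentation of the results}

It is an old problem to describe the set of complexity functions (see [Cas97] and [Fer99]). Cassaigne treated the ultimately affine ones in [Cas97] and constructed words of prescribed intermediate growth in [Cas03]. Greenfeld, Moreira and Zelmanov [GMZ24] solved the problem up to the equivalence which identifies $f(n)$ with $Cf(Dn)$, and strictly ergodic versions are given in [GMZ25] and [GLMZ26]. For this equivalence, all functions of exponential growth form a single class.

In positive entropy, Grillenberger [Gri73] constructed strictly ergodic words of any given entropy $h$. Mauduit and Moreira [MM17, Theorem 8.1] constructed words with $p_w(n)\asymp e^{hn}$, which are not uniformly recurrent. Cecchi-Bernales and Donoso [CD26] obtained, in every strong orbit equivalence class, minimal subshifts of given entropy whose complexity satisfies a prescribed upper or lower bound along a subsequence.

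Our aim is to describe {\it all} the complexity functions with a given exponential order of magnitude. The first result assumes no regularity of this order of magnitude.

\begin{theorem}\label{thA}
Let $\sL$ be a factorial language such that $P_\sL$ has the order of magnitude of a lacunary function, and let $f:\N^*\to\N^*$ satisfy $f\asymp P_\sL$. The following are equivalent:

i) $f$ is lacunary;

ii) $Kf$ is a complexity function for some positive integer $K$;

iii) for every large enough integer $K$, $Kf$ is the complexity function of a recurrent word.
\end{theorem}

For example, $P_\sL$ may be any lacunary complexity function, or $2^np_w(n)$ for an arbitrary infinite word $w$. For lacunary functions and up to a multiplier, Theorem \ref{thA} reduces the exact inverse problem to a problem on orders of magnitude. For the latter we prove a criterion which involves $f$ alone.

\begin{theorem}\label{thB}
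Let $f:\N^*\to\N^*$ be lacunary and suppose that, for some constant $C$,
\begin{equation}\label{star}
f(m)\le (Cf(n))^{m/n}\qquad\text{for all } m\ge n\ge1 .
\end{equation}
Then, for every large enough integer $K$, $Kf$ is the complexity function of a strictly ergodic word.
\end{theorem}

\begin{remark}
If $Kf$ is a complexity function, then submultiplicativity gives $f(m)\le(Kf(n))^{\lceil m/n\rceil}$. So (\ref{star}) differs from a necessary condition only by the rounding of the exponent.
\end{remark}

Condition (\ref{star}) holds when $f(n)\asymp e^{hn}$. This gives a common refinement of the theorems of Grillenberger and of Mauduit and Moreira, at the price of a larger alphabet.

\begin{corollary}\label{cor}
Let $h>0$ and let $f:\N^*\to\N^*$ satisfy $f(n)\asymp e^{hn}$. Some multiple of $f$ is a complexity function if and only if $f$ is lacunary. In that case all large multiples of $f$ are complexity functions of strictly ergodic words.
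\end{corollary}

The multiplier cannot be omitted here, since $p_w(n)\ge e^{nE(w)}$ excludes $f(n)=2^{n-1}$. It can be omitted for regular orders of magnitude which exceed $e^{hn}$ by an unbounded factor, however slowly this factor grows.

\begin{theorem}\label{thC}
Let $G$ be a positive function on $\N^*$ such that $G(n+1)/G(n)$ is non-increasing with limit $\be>1$, and $G(n)/\be^n\to\infty$. Let $f:\N^*\to\N^*$ satisfy $f\asymp G$. The following are equivalent:

i) $\liminf_{n\to\infty}f(n+1)/f(n)>1$;

ii) there is an infinite word $w$ with $p_w(n)=f(n)$ for all large $n$;

iii) there is a strictly ergodic word $w$ with $p_w(n)=f(n)$ for all large $n$.
\end{theorem}

\begin{example}
If $1\le c<2$, then every sequence of integers with $n2^n\le f(n)\le cn2^n$ is ultimately the complexity function of a strictly ergodic word. For $c=2$ this is false, as one sees by alternating between the two bounds.
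\end{example}

The last result concerns the smallest complexity functions of given entropy. Following [MM17], let $W(f)$ be the set of $w\in A^\N$ with $p_w\le f$, and let $E_W(f)=\sup_{w\in W(f)}E(w)$ be the {\it word entropy} of $f$. Problem 9.1 of [MM17] asks whether
$$E_W(\min\{f,g\})=\min\{E_W(f),E_W(g)\}$$
whenever $f$ and $g$ are increasing, submultiplicative and at least $n+1$. It is shown there that this amounts to the existence, for each $h$, of a least complexity function among the words of entropy at least $h$. The answer is negative.

\begin{theorem}\label{thD}
For any $c>1/\sqrt3$ there are complexity functions $f$ and $g$ of binary words of positive entropy such that
$$E_W(\min\{f,g\})<c\,\min\{E_W(f),E_W(g)\}.$$
\end{theorem}

Section \ref{necessity} shows that lacunarity is necessary. Section \ref{exact} contains the main construction, which passes from an order of magnitude to exact values. Section \ref{order} provides uniquely ergodic languages with prescribed order of magnitude. Theorems \ref{thA}, \ref{thB} and \ref{thC} are deduced in Section \ref{proofs}, and Theorem \ref{thD} is proved in Section \ref{minimum}.

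\begin{remark}
The alphabets in Theorems \ref{thA}, \ref{thB} and \ref{thC} depend on the function to be realized. We do not determine all the orders of magnitude of factorial languages, and we do not treat the orders of magnitude which contain no lacunary function.
\end{remark}

\section{A lemma concerning lacunarity}\label{necessity}

\begin{lemma}\label{lac}
If $p_w$ has the order of magnitude of a lacunary function, then $p_w$ is lacunary.
\end{lemma}

\begin{proof}
Let $d^+(v)\ge 1$ be the number of letters which can follow a factor $v$ in $w$, and put
$$s(n)=p_w(n+1)-p_w(n)=\sum_{v\in L_n(w)}(d^+(v)-1).$$
From $d^+(uv)\le d^+(v)$ we get Cassaigne's inequality $s(n+i)\le p_w(i)s(n)$. By hypothesis there is $t$ such that $p_w(n+t)\ge2p_w(n)$ for all $n\ge1$. Hence
$$p_w(n)\le\sum_{i=0}^{t-1}s(n+i)\le s(n)\sum_{i=0}^{t-1}p_w(i),$$
so $s(n)/p_w(n)$ is bounded away from $0$.
\end{proof}

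\section{From the order of magnitude to exact values}\label{exact}

\begin{proposition}\label{main}
For any $q\ge2$ and $0<\delta<1$ there is $K_0(q,\delta)\ge1$ with the following property. Let $\sL\subset A^*$ be a factorial language, $P=P_\sL$, and $K\ge K_0(q,\delta)$ a real number. Let $f:\N\to\N$ satisfy $f(0)=1$ and, for all $n\ge1$,
\begin{equation}\label{box}
f(n)\le KP(n),\qquad f(n)-f(n-1)\ge\delta KP(n).
\end{equation}
Then $f=p_w$ for a recurrent word $w$. If $X(\sL)$ is uniquely ergodic, $w$ can be chosen strictly ergodic.
\end{proposition}

The word $w$ is assembled from finite words which we call switches. Adding a switch of order $N$ creates no factor shorter than $N$, creates $k$ factors of length $N$, and creates at most $k+t$ factors of length $N+t$. If $k$ is large, its effect on the first difference of $p_w$ is therefore concentrated at $N$, and these differences can be prescribed one after the other. The marks which produce this effect play a role similar to that of the de Bruijn words used in [GLMZ26] to produce large first differences.

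In this section the constants in $O(\cdot)$ depend only on $q$ and $\delta$. By (\ref{box}) we have $P(n)\ge1$, $f(n-1)\le(1-\delta)f(n)$ and $\delta KP(n)\le f(n)$ for $n\ge1$. Since $P(0)\le P(1)$, it follows that for $0\le t\le n$
\begin{equation}\label{decay}
f(n-t)\le(1-\delta)^tKP(n),\qquad P(n-t)=O\big((1-\delta)^tP(n)\big).
\end{equation}
In particular $P$ grows exponentially.

\subsection{The construction}\label{construction}

Put $k=\lceil2/\delta^3\rceil$, and $Q_r=\lceil qK^{1/r}\rceil$ for $1\le r\le k+1$.

\begin{definition}
Let $N\ge1$ and $r=\min\{N,k+1\}$. A {\it switch of order $N$} is a triple $\ga=(\kappa,z,u)$ with
$$\kappa\in\{1,k\},\qquad z\in\{0,\dots,Q_r-1\}^{\Z/r\Z},\qquad u\in\sL_{N-r}.$$
Its {\it width} is $\kappa=\kappa(\ga)$. Its {\it marks} are the symbols $c_i=(r,\kappa,i,z_i)$, for $1\le i\le r+\kappa-1$. It is {\it compulsory} if some coordinate of $z$ is $0$.

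Let $\Gamma_N$ be the set of switches of order $N$ and $M_N$ the set of compulsory ones. A {\it selection} is a sequence $S=(S_N)_{N\ge1}$ with $M_N\subset S_N\subset\Gamma_N$.
\end{definition}

Our alphabet consists of $A$, the finitely many marks, and two further letters $\#$ and $\$$.

A word is {\it unbordered} if none of its non-empty proper prefixes is also a suffix of it. Fix $y\in A^\N$ with infinitely many unbordered prefixes. For the first assertion of Proposition \ref{main} we may take $y=01^\infty$; the choice of $y$ matters only in Section \ref{ergodic}. Choose successively positive integers $b_0,b_1,\dots$ such that, for every $N\ge1$, the prefix $W_N$ of $y$ of length $b_N$ is unbordered and
\begin{equation}\label{b1}
(|\Gamma_N|+2)\,n\le2^{-N}P(n)\qquad\text{for all }n\ge b_{N-1},
\end{equation}
\begin{equation}\label{b2}
b_N\ge Ne_N,\quad\text{where}\quad e_N=(|\Gamma_N|+2)b_{N-1}+1+\sum_{\ga\in\Gamma_N}(N+\kappa(\ga)-1).
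\end{equation}
Each $b_N$ can be taken as large as we wish in terms of the previous ones, and $b_N\ge N+1$. Choose also $v_N\in\sL$ of length $b_N-e_N$. None of these choices depends on a selection.

A non-empty proper suffix of $W_i$ is never a prefix of $y$. Hence any two occurrences of words $W_i$, $W_j$ in a word are disjoint or nested. An occurrence is {\it maximal} if it lies in no other such occurrence.

Given a selection $S$, we define words $B_N$ of length $b_N$, called {\it blocks}, and a length-preserving map $\Phi$ on $\sL$. The word $\Phi(u)$ is obtained from $u$ by replacing each maximal occurrence of a word $W_j$, $j\ge1$, by $B_j$. To a switch $\ga=(\kappa,z,u)$ of order $N$ we attach the word
$$\langle\ga\rangle=c_1\cdots c_\kappa\,\Phi(u)\,c_{\kappa+1}\cdots c_{r+\kappa-1},$$
of length $N+\kappa-1$. We put $B_0=\#^{b_0}$ and
\begin{equation}\label{block}
B_N=B_{N-1}\,\$\,\Phi(v_N)\,B_{N-1}\langle\ga_1\rangle B_{N-1}\langle\ga_2\rangle\cdots B_{N-1}\langle\ga_{|\Gamma_N|}\rangle B_{N-1}.
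\end{equation}
Here $\ga_1,\ga_2,\dots$ is a fixed enumeration of $\Gamma_N$ in which every switch $(\kappa,z,u)\notin S_N$ has been replaced by the compulsory switch $(\kappa,0,u)$. So the switches which appear are exactly those of $S_N$. The definition is not circular, since in (\ref{block}) the map $\Phi$ is applied only to words shorter than $b_N$. We call {\it separators} the $|\Gamma_N|+2$ copies of $B_{N-1}$ displayed in (\ref{block}).

Each block is a prefix and a suffix of the next one. The blocks therefore converge to a recurrent infinite word $w(S)$, and a prefix or a suffix of a block is determined by its length.

The $\kappa$ factors of length $N$ of $\langle\ga\rangle$ are the {\it windows} of $\ga$. The $i$-th window begins with $c_i$, ends with $c_{i+r-1}$ and contains $\Phi(u)$. Indeed, either $u$ is empty or $r=k+1>\kappa$.

\begin{claim}\label{distinct}
The windows of the switches of given order and given width are pairwise distinct.
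\end{claim}

\begin{proof}
The first letter of the $i$-th window determines $i$, and the window then determines $z$ and $\Phi(u)$. It remains to see that $\Phi$ is injective. If $j<j'$, then $B_{j'}$ begins with $B_j\$$. On the other hand all blocks begin with $\#$, so no element of $A\cup\{B_1,B_2,\dots\}$ begins with $\$$. Hence a word has at most one factorization into elements of this set.
\end{proof}

\begin{claim}\label{partial}
Let $\ga\in\Gamma_N$. If an occurrence of a word $x$ in $B_{N-1}\langle\ga\rangle B_{N-1}$ covers none of the windows of $\ga$, then $x$ occurs in $B_{N-1}\langle\ga'\rangle B_{N-1}$ for some $\ga'\in M_N$.
\end{claim}

\begin{proof}
The occurrence covers fewer than $r$ of the marks $c_1,\dots,c_{r+\kappa-1}$. So some coordinate of $z$ does not appear in the covered marks, and we may replace it by $0$.
\end{proof}

\subsection{The factors of length $n$ depend only on $S_1,\dots,S_n$}

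\begin{lemma}\label{local}
Let $S$ be a selection, $n\ge1$ and $S^{(n)}=(S_1,\dots,S_{n-1},M_n,M_{n+1},\dots)$. Then $L_n(w(S))$ is the union of $L_n(w(S^{(n)}))$ and of the set of windows of the switches in $S_n$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be any two selections with $S_N=S'_N$ for $N<n$, and denote by a prime the objects built from $S'$. We have $B_j=B'_j$ for $j<n$, and a switch of order $n$ has the same windows for both selections. We show that every $x\in L_n(w(S))$ is a factor of $w(S')$ or a window of a switch in $S_n$. Applying this in both directions to $S$ and $S^{(n)}$ gives the lemma.

Let $N$ be minimal such that $x$ occurs in $B_N$, and fix an occurrence. We may assume $N\ge n$. In (\ref{block}), replace each separator, and each block inserted by $\Phi$, by the corresponding block of $S'$.

This does not alter the occurrence of $x$. Indeed, only blocks $B_j$ with $n\le j<N$ can change. By the minimality of $N$, the occurrence meets such a block at most in a prefix or a suffix of length less than $n$. Both $B_j$ and $B'_j$ begin and end with $B_{n-1}$, whose length is at least $n$.

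As $b_{N-1}\ge n$, it follows that $x$ occurs in $B'_{N-1}\$\Phi'(v_N)B'_{N-1}$ or in $B'_{N-1}\langle\ga\rangle'B'_{N-1}$ for some $\ga\in S_N$. By Claim \ref{partial}, $x$ is a factor of $w(S')$ unless it covers a window of $\ga$. In that case $N=n$ and $x$ is this window.
\end{proof}

\subsection{Upper bound for the complexity}

\begin{lemma}\label{upper}
For any selection $S$ and any $n\ge1$,
$$p_{w(S^{(n)})}(n)\le\sum_{N=1}^{n-1}\ \sum_{\ga\in S_N\setminus M_N}(\kappa(\ga)+n-N)+O\big(K^{k/(k+1)}P(n)\big).$$
\end{lemma}

\begin{proof}
We work with the blocks of $S^{(n)}$. Given a factor $x$ of length $n$, let $N$ be minimal such that $x$ occurs in $B_N$, and fix an occurrence. At most one word has $N=0$. For $N\ge1$ we distinguish three cases.

1) The occurrence covers a separator. Then $n\ge b_{N-1}$, and there are at most $(|\Gamma_N|+2)n$ such occurrences. By (\ref{b1}), all values of $N$ together give at most $P(n)$ words.

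2) The occurrence covers a window of a non-compulsory switch $\ga$ displayed in (\ref{block}). Then $N<n$. The switch $\ga$ is displayed once, and the occurrence has at most $\kappa(\ga)+n-N$ possible positions. This gives the double sum.

3) In the remaining case, Claim \ref{partial} shows that $x$ occurs in $B_{N-1}\$\Phi(v_N)B_{N-1}$ or in $B_{N-1}\langle\ga\rangle B_{N-1}$ with $\ga$ compulsory. By the minimality of $N$, it does not lie inside a single block. Moreover $\Phi(u_1u_2)=\Phi(u_1)\Phi(u_2)$ when the cut does not fall inside a maximal occurrence of a word $W_j$. Hence
$$x=s\,m\,s'\,\Phi(u')\,\pi'\,m'\,\pi ,$$
where $u'\in\sL$, the words $s,s'$ are suffixes of blocks, the words $\pi',\pi$ are prefixes of blocks, and $mm'$ is a factor of $\$$ or of the word $c_1\cdots c_{r+\kappa-1}$ formed by the marks of a compulsory switch. Any of these seven words may be empty.

We count these words $x$ for all $N$ at once. The number of pairs $(m,m')$ is
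$$O\big(\max_{r\le k+1}Q_r^{r-1}\big)=O\big(K^{k/(k+1)}\big).$$
If $(m,m')$ is fixed and $|u'|=n-t$, then $x$ is determined by $u'$ and by the lengths of $s$, $s'$ and $\pi'$. Finally $\sum_{t=0}^n(t+1)^3P(n-t)=O(P(n))$ by (\ref{decay}).
\end{proof}

\subsection{Choice of the selection}

We construct $S_1,S_2,\dots$ by induction so that, for each $N\ge1$:

a) $p_{w(S)}(N)=f(N)$ for every selection $S$ beginning with $S_1,\dots,S_N$;

b) the sum of the widths of the switches in $S_N\setminus M_N$ is at most $f(N)-f(N-1)$, and fewer than $k$ of these switches have width $1$.

Suppose that this has been done for $N<n$, and put $p=p_{w(S^{(n)})}(n)$. Complexity functions are non-decreasing, so $p\ge f(n-1)$. By b) we have $|S_N\setminus M_N|\le f(N)/k+k$, and Lemma \ref{upper} gives
$$p\le f(n-1)+\sum_{t=1}^{n-1}t\Big(\frac{f(n-t)}k+k\Big)+O\big(K^{k/(k+1)}P(n)\big).$$
By (\ref{decay}) we have $\sum_ttf(n-t)\le\delta^{-2}KP(n)$ and $\sum_tt\le\sum_ttP(n-t)=O(P(n))$. Since $k\ge2/\delta^3$,
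$$p\le f(n-1)+\Big(\frac\delta2+O\big(K^{-1/(k+1)}\big)\Big)KP(n).$$
We choose $K_0(q,\delta)$ so that the large parenthesis is at most $\delta$. Then (\ref{box}) gives
$$f(n-1)\le p\le f(n).$$

Write $f(n)-p=ik+i'$ with $0\le i'<k$. Starting from $M_n$, we add one at a time $i$ switches of width $k$ and $i'$ switches of width $1$. At each step, call a word {\it present} if it lies in $L_n(w(S^{(n)}))$ or is a window of a switch already added. We require that no window of the new switch be present.

This is always possible. With $r=\min\{n,k+1\}$, the number of switches of order $n$ of either width is
$$Q_r^r\,P(n-r)\ge Kq^rP(n-r)\ge KP(n)\ge f(n).$$
Their sets of windows are disjoint by Claim \ref{distinct}, while fewer than $f(n)$ words are present before each step.

Each step increases the number of present words by the width of the new switch. By Lemma \ref{local}, the resulting set $S_n$ satisfies a) and b). This completes the induction, and the recurrent word $w=w(S)$ satisfies $p_w=f$.

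\subsection{Strict ergodicity and end of proof of Proposition \ref{main}}\label{ergodic}

Suppose that $X(\sL)$ carries a unique measure $\mu$. By Lemma \ref{Mis}, we have $h(\mu)>0$, and $|u|_a/|u|\to\mu[a]$ for every word $a$ as $|u|\to\infty$ with $u\in\sL$. In particular $X(\sL)$ contains no periodic point.

We take for $y=y_0y_1\cdots$ the lexicographically least element of the support of $\mu$. The usual argument for Lyndon words shows that $y$ has infinitely many unbordered prefixes. Indeed, the least period of $y_0\cdots y_{n-1}$ tends to infinity. Suppose that it equals $d$ and that $y_0\cdots y_n$ has least period $d'>d$. Since $T^dy\ge y$, we have $y_n>y_{n-d}$. If $d'\le n$, then $T^{d'-d}y$ and $y$ have the same first $n-d'$ letters, followed respectively by $y_{n-d}$ and $y_{n-d'}=y_n$. This contradicts the choice of $y$. So $d'=n+1$ and $y_0\cdots y_n$ is unbordered.

We add one requirement to those of Section \ref{construction}. Once $b_j$ is chosen ($j\ge1$), take $\ell_j\ge b_j$ such that
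\begin{equation}\label{freq}
\sum_{v\in A^{3b_j}}\big|\,|u|_v-\mu[v]\,|u|\,\big|\le\frac{|u|}j\qquad\text{for all $u\in\sL$ with $|u|\ge\ell_j$},
\end{equation}
and then require $b_{j+1}\ge j\ell_j$.

Fix $j\ge1$, and define $\Phi_j$ like $\Phi$ but with $W_1,\dots,W_j$ only. Cut a word $u\in\sL$ at the maximal occurrences of the $W_i$ with $i>j$. The pieces between them do not contain $W_{j+1}$, and $\Phi=\Phi_j$ on these pieces. By induction on $N$, (\ref{block}) shows that each $B_N$ with $N>j$ has the form $B_{j+1}x_1B_{j+1}\cdots x_tB_{j+1}$, $t\ge0$, with
$$x_i=m_i\,\Phi_j(u_i)\,m'_i,\qquad |m_im_i'|\le2k,\qquad u_i\in\sL,\qquad |u_i|_{W_{j+1}}=0 .$$
Hence $w=B_{j+1}x_1B_{j+1}x_2\cdots$ with words $x_i$ of this form. As $\mu[W_{j+1}]>0$, the lengths of the $x_i$ are bounded. So every block occurs in $w$ with bounded gaps, and the orbit closure of $w$ is minimal.

Now let $a$ be a word with $|a|\le b_j$. The letter of $\Phi_j(u)$ at a given position is determined by the letters of $u$ at distance less than $b_j$. So there is a set $V\subset A^{3b_j}$ such that $|\Phi_j(u)|_a=\sum_{v\in V}|u|_v+O(b_j)$. With $\rho_j=\sum_{v\in V}\mu[v]$, we get from (\ref{freq}) that
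$$|\Phi_j(u)|_a=\rho_j|u|+O\big(|u|/j+\ell_j\big)\qquad\text{for all }u\in\sL .$$
The word $B_{j+1}x_i$ has length at least $j\ell_j$. It consists of $\Phi_j(v_{j+1})$, of $\Phi_j(u_i)$ and of at most $e_{j+1}+2k$ other letters. By (\ref{b2}), the frequency of $a$ in this word is $\rho_j+O(1/j)$, and the same then holds in every long enough factor of $w$. Thus the values at $[a]$ of two measures on the orbit closure of $w$ differ by $O(1/j)$. Letting $j\to\infty$ gives unique ergodicity. \qed

\section{Uniquely ergodic languages with prescribed order of magnitude}\label{order}

\begin{proposition}\label{lang}
Let $F$ be a positive function on $\N^*$ such that $F(n)^{1/n}$ is non-increasing with limit $\la>1$, and let $q>F(1)$. There is a factorial language $\sL\subset A^*$ such that $X(\sL)$ is uniquely ergodic and
$$F(n)\le P_\sL(n)\le\frac{2\la}{\la-1}F(n)\qquad\text{for all }n\ge1 .$$
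\end{proposition}

We take the words of length $n$ from the $n$-th member of a decreasing family of languages. Gerhold and Skeide [GS14] did this with full shifts, under the stronger hypothesis $\lceil F(n+1)^{1/(n+1)}\rceil\le\lfloor F(n)^{1/n}\rfloor$. Our family comes from the lexicographic shifts of Parry [Par60], which are also used in [MM17, Section 8]. We obtain unique ergodicity by forbidding a sparse set of words. For related estimates on sparse sets of forbidden words, see [Pav19] and [BR24].

Put $\sigma=\la/(\la-1)$ and $C=2\sigma$. Fix an integer $\ell\ge1$ with $C\sigma\la^{-\ell}\le1/(8C)$, and put $\ve=1/(64C^4\ell)$. We say that a set $\sF$ of non-empty words is {\it sparse} if
$$\omega(\sF):=\sum_{v\in\sF}|v|\la^{-|v|}\le\ve .$$

\subsection{Lexicographic languages with forbidden words}

The {\it value} of a word $v_1\cdots v_n\in A^*$ is $\sum v_iq^{-i}$. For $0\le x\le1$, let $D_x$ be the set of words all of whose suffixes have value at most $x$. This language is factorial and increases with $x$. We have $D_0=\{0\}^*$ and $D_1=A^*$. For fixed $n$, the set $D_x\cap A^n$ does not change when $x$ is slightly increased.

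Let $\al$ be the lexicographically largest element of $X(D_x)$ and $\al_t$ its prefix of length $t$. As $D_x0\subset D_x$, the word $\al_t$ is the largest word of length $t$ in $D_x$. So a word lies in $D_x$ if and only if each of its suffixes $v$ satisfies $v\le\al_{|v|}$. We call the word {\it good} if this inequality is strict for every non-empty suffix. The product of two good words is good, and the product of a good word and a word of $D_x$ lies in $D_x$.

Every $u\in D_x$ can be written $u=g\al_t$ with $g$ good; this is the decomposition used in [CT12]. Indeed, take $t$ maximal such that $\al_t$ is a suffix of $u$. If $g$ ended with $\al_s$, $s\ge1$, we would have $\al_s\al_t<\al_{s+t}$, and the last $t$ letters of $\al_{s+t}$ would form a word of $D_x$ larger than $\al_t$.

For $\sF$ sparse, let $D(x,\sF)$ be the set of words of $D_x$ with no factor in $\sF$. Let $P_{x,\sF}$ be its counting function, and put
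$$\be(x,\sF)=\max\Big\{\la,\ \lim_{n\to\infty}P_{x,\sF}(n)^{1/n}\Big\}.$$
We write $P$ for $P_{x,\sF}$ when $x$ and $\sF$ are fixed, with $P(n)=0$ for $n<0$. Among the pairs $(u,u')$ of words of $D(x,\sF)$ of lengths $m$ and $m'$, the number of those for which $uu'$ has a factor in $\sF$ is at most
\begin{equation}\label{bad}
\sum_{v\in\sF}\ \sum_{i=1}^{|v|-1}P(m-i)\,P(m'-|v|+i).
\end{equation}

\begin{lemma}\label{pure}
For all $n\ge0$ we have $P_{x,\sF}(n)\le C\be(x,\sF)^n$.
\end{lemma}

\begin{proof}
Write $\be=\be(x,\sF)$. Let $g(m)$ be the number of good words of length $m$ in $D(x,\sF)$, and $H(n)=\max_{m\le n}g(m)\be^{-m}$. For $m\le n$, the decomposition above gives
$$P(m)\le\sum_{i\le m}g(i)\le\sigma H(n)\be^m .$$
Choose $m\le n$ with $g(m)=H(n)\be^m$ and multiply two good words of length $m$. By (\ref{bad}),
$$g(2m)\ge H(n)^2\be^{2m}(1-\sigma^2\ve)\ge\tfrac12H(n)^2\be^{2m}.$$
So $H(2n)/2\ge(H(n)/2)^2$ for all $n$. If $H(n)>2$ for some $n$, then $H(2^in)$ grows exponentially in $2^in$, which contradicts the definition of $\be$. Hence $H\le2$.
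\end{proof}

Together with submultiplicativity, Lemma \ref{pure} gives for $n\ge1$
\begin{equation}\label{approx}
\be(x,\sF)\le\max\big\{\la,P_{x,\sF}(n)^{1/n}\big\}\le C^{1/n}\be(x,\sF).
\end{equation}

\begin{lemma}\label{cont}
The function $x\mapsto\be(x,\sF)$ is non-decreasing and continuous, and $\be(0,\sF)=\la$.
\end{lemma}

\begin{proof}
Only continuity needs a proof. Fix $n$. If $x'$ is slightly larger than $x$, then $\be(x',\sF)\le C^{1/n}\be(x,\sF)$ by (\ref{approx}).

If $x'$ is slightly smaller than $x>0$, then $D_{x'}$ contains every word of length at most $n$ whose suffixes all have value less than $x$. A word of $D_x$ of length $n$ becomes such a word when we remove its longest suffix of value $x$, if there is one. This suffix is determined by its length. Hence
$$P_{x,\sF}(n)\le\sum_{m\le n}P_{x',\sF}(m)\le\sigma C\be(x',\sF)^n,$$
and $\be(x,\sF)\le(\sigma C)^{1/n}\be(x',\sF)$. As $n$ is arbitrary, the lemma follows.
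\end{proof}

\subsection{A uniqueness lemma}

\begin{lemma}\label{unique}
If $\be(x,\sF)=\la$, then $X(D(x,\sF))$ carries at most one measure of entropy at least $\log\la$.
\end{lemma}

\begin{proof}
No measure on this subshift has entropy larger than $\log\la$. If the lemma failed, the ergodic decomposition would give two ergodic measures $\mu$ and $\nu$ of entropy $\log\la$, and a word $a$ with $\mu[a]\ne\nu[a]$.

By the ergodic theorem there are sets $U_n\subset D(x,\sF)\cap A^n$, of $\mu$-measure $\eta_n\ge1/2$, on which $|u|_a/n$ tends uniformly to $\mu[a]$. We bound their size as in [Bow74]. By Lemma \ref{pure},
$$n\log\la\le-\sum_{u\in A^n}\mu[u]\log\mu[u]\le\log2+\eta_n\log|U_n|+(1-\eta_n)\log(C\la^n),$$
so $|U_n|\ge\la^n/(4C)$. Define $V_n$ in the same way for $\nu$.

At most $C\sigma\la^{n-\ell}\le\la^n/(8C)$ words of $U_n$ have the form $g\al_t$ with $t\ge\ell$. So there is $m$ with $n-\ell<m\le n$ such that at least $\la^m/(8C\ell)$ good words of length $m$ are prefixes of words of $U_n$.

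Fix $0<s<1$, let $N$ be large and $n=\lfloor sN\rfloor$. Multiply these good words on the right by the words of $V_{N-m}$. By (\ref{bad}) and Lemma \ref{pure}, we obtain at least
$$\frac{\la^N}{32C^2\ell}-C^2\ve\la^N=\frac{\la^N}{64C^2\ell}$$
words of length $N$ in $D(x,\sF)$. In each of them the frequency of $a$ is $s\mu[a]+(1-s)\nu[a]+o(1)$. Different values of $s$ therefore give disjoint sets of words when $N$ is large. Taking more than $64C^3\ell$ values of $s$ contradicts Lemma \ref{pure}.
\end{proof}

\subsection{End of proof of Proposition \ref{lang}}

We construct finite sets $\emptyset=\sF_0\subset\sF_1\subset\cdots$, numbers $1=x_0\ge x_1\ge\cdots$ and integers $1=R_0<R_1<\cdots$ such that $\omega(\sF_j)<\ve$ and $\be(x_j,\sF_j)>\la$. These conditions hold for $j=0$, because $q>\la$.

Let $j\ge1$. By Lemma \ref{cont} there is a largest $x$ with $\be(x,\sF_{j-1})=\la$, and $x<x_{j-1}$. Let $\mu_j$ be the measure of entropy at least $\log\la$ on $X(D(x,\sF_{j-1}))$ if there is one, and any measure on $A^\N$ otherwise.

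We can choose $x_j\in(x,x_{j-1}]$ so that every measure $\nu$ on $X(D(x_j,\sF_{j-1}))$ with $h(\nu)\ge\log\la$ satisfies
$$|\nu[a]-\mu_j[a]|<1/j\qquad\text{for }1\le|a|\le j.$$
Indeed, otherwise we could let $x_j$ decrease to $x$ and take a weak limit. By the upper semicontinuity of entropy, this limit would contradict Lemma \ref{unique} or the definition of $\mu_j$.

Call a word $u\in D(x_j,\sF_{j-1})$ {\it atypical} if $\big||u|_a/|u|-\mu_j[a]\big|\ge1/j$ for some $a$ with $1\le|a|\le j$. Apply Lemma \ref{Mis} separately for each $a$ and each sign of the difference. It shows that the number of atypical words of length $R$ is at most $\la_j^R$ for some $\la_j<\la$ and all large $R$.

Let $\sF_j$ be the union of $\sF_{j-1}$ and of the set of atypical words of length $R_j$, where $R_j>R_{j-1}$ is so large that
$$\omega(\sF_j)<\ve\qquad\text{and}\qquad C^{-1/(R_j-1)}\be(x_j,\sF_{j-1})>\la .$$
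For $j=1$ we also require $C^{-1/(R_1-1)}q>F(1)$. Forbidding words of length at least $R_j$ does not affect the words of length $R_j-1$. So (\ref{approx}) gives $\be(x_j,\sF_j)>\la$, which completes the induction.

The union $\sF$ of the sets $\sF_j$ is sparse, and the same use of (\ref{approx}) gives
$$\be(x_j,\sF)>\la\quad\text{for all }j\ge1,\qquad\be(1,\sF)>F(1).$$
By Lemma \ref{cont}, for each $n\ge1$ there is a largest $\xi_n$ with $\be(\xi_n,\sF)=F(n)^{1/n}$, and $1>\xi_1\ge\xi_2\ge\cdots$. Let $\sL$ consist of the empty word and of the sets
$$\sL_n=D(\xi_n,\sF)\cap A^n\qquad(n\ge1).$$
This language is factorial, and $P_\sL(n)\le CF(n)$ by Lemma \ref{pure}. For $x$ slightly larger than $\xi_n$ we have $\be(x,\sF)>F(n)^{1/n}\ge\la$. So (\ref{approx}) gives $P_\sL(n)=P_{x,\sF}(n)\ge F(n)$.

Finally, fix $j$. Since $F(n)^{1/n}\to\la$, we have $\xi_n<x_j$ for large $n$. Hence $X(\sL)\subset X(D(x_j,\sF_j))$, and no factor of length $R_j$ of a point of $X(\sL)$ is atypical. For any measure $\nu$ on $X(\sL)$ and $1\le|a|\le j$, averaging over these factors gives
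$$|\nu[a]-\mu_j[a]|\le1/j+|a|/R_j.$$
Thus $\nu[a]=\lim_j\mu_j[a]$, and $X(\sL)$ is uniquely ergodic. \qed

\section{Application to the inverse problem}\label{proofs}

\subsection{Proof of Theorems \ref{thA} and \ref{thB}}

In Theorem \ref{thA}, iii) clearly implies ii), and ii) implies i) by Lemma \ref{lac}. Suppose that $f$ is lacunary and $f\asymp P_\sL$, and take $c$ with $f\le cP_\sL$. For an integer $K\ge2$, extend $Kf$ to $\N$ by giving it the value $1$ at $0$. This function satisfies (\ref{box}) with $cK$ in place of $K$ and with some $\delta$ independent of $K$. So iii) follows from Proposition \ref{main}.

Under the hypotheses of Theorem \ref{thB}, put
$$F(n)=\sup_{m\ge n}f(m)^{n/m}.$$
Then $f\le F\le Cf$, where $C$ is the constant in (\ref{star}). The sequence $F(n)^{1/n}$ is non-increasing, and its limit is larger than $1$ because $f$ is lacunary. Proposition \ref{lang} gives a language $\sL$ with $P_\sL\asymp f$ and $X(\sL)$ uniquely ergodic. The previous argument now provides strictly ergodic words.

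Corollary \ref{cor} follows from Theorem \ref{thB} and Lemma \ref{lac}. \qed

\subsection{Proof of Theorem \ref{thC}}

Clearly iii) implies ii). Since $G$ is lacunary, ii) implies i) by Lemma \ref{lac}.

Assume i). After multiplying $G$ by a constant, we may suppose that there are $0<\delta<1$ and $n_1\ge2$ such that
$$f(n)\le G(n)\quad\text{and}\quad f(n)-f(n-1)\ge\delta G(n)\qquad\text{for }n\ge n_1 .$$
Fix an integer $q>\be$ and put
$$C=\frac{2\be}{\be-1},\qquad\delta'=\frac\delta2\Big(1-\frac1\be\Big),\qquad K=\max\{K_0(q,\delta'/C),\,1/\delta'\}.$$

The sequence $\varphi(n)=\log\big(G(n)/(K\be^n)\big)$ is concave, tends to infinity and is $o(n)$. Choose $m\ge n_1$ with $\varphi(m)>0$ and $\be e^{\varphi(n)/n}<q$ for all $n\ge m$. Let $n_0\ge m$ be a point where $\varphi(n)/n$ attains its maximum over $n\ge m$. By concavity, $\varphi(n)/n$ is non-increasing for $n\ge n_0$. Put $\rho=\be e^{\varphi(n_0)/n_0}\in(\be,q)$ and
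$$F(n)=\rho^n\quad\text{for }n\le n_0,\qquad F(n)=G(n)/K\quad\text{for }n\ge n_0 .$$
Then $F(n)^{1/n}$ is non-increasing with limit $\be$. Proposition \ref{lang} gives $\sL\subset A^*$ with $F\le P_\sL\le CF$ and $X(\sL)$ uniquely ergodic.

Let $\eta=f(n_0)/G(n_0)\in[\delta,1]$. Define $\tilde f(0)=1$, $\tilde f(n)=\lfloor\eta K\rho^n\rfloor$ for $1\le n\le n_0$, and $\tilde f(n)=f(n)$ for $n\ge n_0$. The two definitions agree at $n_0$. For $1\le n\le n_0$,
$$\tilde f(n)-\tilde f(n-1)\ge\eta K\rho^n(1-1/\rho)-1\ge2\delta'K\rho^n-1\ge\delta'KF(n).$$
The bound $\tilde f(n)-\tilde f(n-1)\ge\delta'KF(n)$ also holds for $n>n_0$, and $\tilde f(n)\le KF(n)$ for all $n\ge1$. So $\tilde f$ satisfies (\ref{box}) with $\delta'/C$ in place of $\delta$, and Proposition \ref{main} gives iii). \qed

\section{An example with $E_W(\min\{f,g\})<\min\{E_W(f),E_W(g)\}$}\label{minimum}

We prove Theorem \ref{thD}. The counting of gaps below is adapted from [MM18, Section 5]. All asymptotic estimates refer to an integer $N$ tending to infinity.

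\subsection{The functions $f$ and $g$}

Put $\tau=\sqrt3/2$, $M=\lfloor\sqrt3N\rfloor$ and $\ell=\lfloor\frac12\log_2N\rfloor$. Consider the two codes
$$\sC_1=\{10^m:\ N\le m\le N+N^\tau\},\qquad\sC_2=\{0\}\cup\{1v0^M:\ v\in\{0,1\}^\ell\}.$$
Let $w_i$ be an infinite word obtained by concatenating all the elements of $\sC_i^*$, and put $f=p_{w_1}$ and $g=p_{w_2}$. Then $E_W(f)=E(w_1)$ and $E_W(g)=E(w_2)$. The entropy of $w_i$ is the solution $h$ of $\sum_{c\in\sC_i}e^{-h|c|}=1$. In both cases this gives
\begin{equation}\label{ent}
E(w_i)=(\tau+o(1))\frac{\log N}N .
\end{equation}

A factor of $w_1$ of length $N$ contains at most one letter $1$, and a factor of length $2N$ contains at most two. A factor of $w_2$ of length $M$ meets at most one of the words $1v$. Hence
\begin{equation}\label{values}
f(N)=N+1,\qquad g(M)=O(N^{3/2}),\qquad f(2N)=O(N^{1+\tau}).
\end{equation}

\subsection{Upper bound for $E_W(\min\{f,g\})$}

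Let $w\in W(\min\{f,g\})$ and suppose that $E(w)=s\,(\log N)/N$ with $s\ge1/2$. By (\ref{ent}), it is enough to show that $s\le1/2+o(1)$, uniformly in $w$. We have $s\le1+o(1)$, since $p_w(N)\le N+1$. We may assume that $w$ is recurrent, by replacing it with a typical point of an ergodic measure of maximal entropy on its orbit closure.

As $p_w$ is strictly increasing, $p_w(n)=n+1$ for $n\le N$. Consider the Rauzy graph with vertex set $L_{N-1}(w)$ and edge set $L_N(w)$. It is strongly connected. One vertex has two outgoing edges and all the others have one. Let $U$ and $V$ be the two first return loops at this vertex, of lengths $a\le b$.

These loops cover all the edges, so $a+b\ge N+1$. Also $E(w)\le(\log2)/a$. Hence $a=o(N)$ and $b\ge N-o(N)$. Once $V$ uses an edge of $U$, it follows $U$ to its end. So $V$ consists of $b-d$ edges outside $U$ followed by $d$ edges of $U$, for some $d<a$.

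From some point on, the path of $w$ in the graph has the form $VU^{k_1}VU^{k_2}\cdots$. Let $\Lambda$ be the set of the lengths $b+k_ja$, $j\ge1$. We have
\begin{equation}\label{kraft}
1\le\sum_{t\in\Lambda}e^{-tE(w)} .
\end{equation}
Otherwise there would be $h$ with $0<h<E(w)$ and $\sum_{t\in\Lambda}e^{-th}\le1$. There would then be at most $e^{hn}$ products of length $n$ of the paths $VU^{k_j}$, which gives $E(w)\le h$.

Put $J=\lfloor N/\log N\rfloor$ and let $m\in\{M,2N\}$. Suppose that $k\ge1$, $b+ka\in\Lambda$ and $b+ka\le m-J-2a$. For each $1\le i\le J$, the path of $w$ has a subpath with $m-N+1$ edges which begins with $i$ edges outside $U$, then $d+ka$ edges of $U$, then an edge outside $U$. This subpath corresponds to a factor of length $m$, and it determines $(i,k)$. Therefore
$$|\Lambda\cap[0,m-J-2a]|\le1+p_w(m)/J .$$
Split the sum (\ref{kraft}) at $M-J-2a$ and at $2N-J-2a$. Using (\ref{values}) for the first two parts and a geometric series for the third, we obtain
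$$1\le N^{\frac12-s+o(1)}+N^{\tau-\sqrt3\,s+o(1)}+N^{1-2s+o(1)} .$$
Up to $o(1)$, the three exponents are positive multiples of $\frac12-s$. Hence $s\le1/2+o(1)$. Since $1/(2\tau)=1/\sqrt3$, Theorem \ref{thD} follows. \qed

\begin{remark}
The constant $1/\sqrt3$ cannot be replaced by a number smaller than $1/2$. If $h=\min\{E_W(f),E_W(g)\}>0$, then $\min\{f,g\}(n)\ge\max\{n+1,e^{hn}\}$. By [MM18, Theorem 4.1], the latter function has word entropy larger than $h/2$.
\end{remark}

\section{An open problem}

Let $h>0$. By Propositions \ref{main} and \ref{lang}, the sequence $\lfloor Ke^{hn}\rfloor$ is the complexity function of a strictly ergodic word for every large real number $K$. If $K<1$, it is not even ultimately a complexity function. Our construction does not locate the transition.

\begin{problem}
Given $h>0$, for which real numbers $K$ is there an infinite word $w$ such that $p_w(n)=\lfloor Ke^{hn}\rfloor$ for all large $n$?
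\end{problem}

\end{document}
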